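# Bilateral Negotiation Finds Equilibrium Prices Whenever They Exist

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the best response dynamic of Lock et al., in which the agents of a trading network exchange offers with their neighbors. It was known to terminate on forests and on 3-sparse networks of fully substitutable agents. We show that on every network, and for almost all quasilinear preferences, the dynamic with a small step size terminates if and only if the market has a competitive equilibrium. It then executes exactly the equilibrium trades, and its smoothed running time is polynomial. With vanishing steps, offers converge to competitive prices in every market that has them. Substitutability matters for speed. In fully substitutable markets of bounded degree with noisy values, all but a small fraction of trades take their equilibrium status after a number of responses per agent that is independent of the size of the market. With complements this can fail, even when an equilibrium always exists.

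## 1 Introduction

Competitive equilibrium describes where prices come to rest, but not who moves them. In supply chains and over-the-counter markets, prices are negotiated by pairs of traders, each of whom knows only her own preferences and the offers in front of her. Whether equilibrium is a good prediction there depends on whether such negotiations find it.

Lock et al. (2025) made this question precise in the trading networks of Hatfield et al. (2013). In their dynamic, a random agent matches the offers on the trades she wants and counters the others by a step $\varepsilon$. They proved termination on forests, and on 2-sparse networks of fully substitutable agents. (A network is $k$-sparse if every subgraph has a cut of at most $k$ edges.) They also gave a cycling example with complements, observed fast convergence in simulations, and conjectured that full substitutability always suffices.

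Finster et al. (2026) extended termination to 3-sparse networks, but found a fully substitutable market with two agents and four trades that cycles. They also relate terminal states to competitive equilibria, and study approximate convergence and a process with central price clocks.

Other decentralized processes are known to converge in two-sided markets. Assadi et al. (2017) obtain a polynomial bound for unit demand. Fujishige and Yang (2017) assume only that an equilibrium exists, as we do. Their process is driven by blocking coalitions in a labor market and comes without a polynomial bound.

This leaves open in which markets bilateral negotiation reaches equilibrium, and how long it takes.

**Main Contributions.** We show that, apart from ties, the only obstacle to convergence is the absence of an equilibrium. Take any network and any valuations, and perturb the value of each trade. For almost every perturbation, the unmodified dynamic with small $\varepsilon$ terminates exactly when a competitive equilibrium exists (Theorem 7). It ends at the equilibrium allocation, in smoothed polynomial time. This rests on a bound on the number of best responses that is tight up to a constant factor (Theorem 4 and Example 5). If the step shrinks over time, no perturbation is needed for the offers to converge to exact equilibrium prices (Theorem 9).

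Our second main result concerns large markets. For fully substitutable agents with noisy values, we bound the fraction of trades whose status differs from the exact equilibrium by $C(\varepsilon^{1/3}+(\varepsilon T)^{-1/4})$, on average over $T$ responses per agent (Theorem 11). The constant depends on the network only through its maximum degree. No such bound holds with complements (Example 12).

Several of our tools have precedents. The squared-distance potential is in the tradition of the perceptron (Novikoff 1962) and of randomized fixed point iterations (Combettes and Pesquet 2015). Finster et al. use a related subgradient analysis for their price clocks. Our perturbation argument adapts the isolation lemma (Mulmuley, Vazirani, and Vazirani 1987; Beier and Vöcking 2006). Prices that make every demand unique are studied for gross substitutes by Paes Leme and Wong (2020).

For large markets we prove a quantitative form of the asymptotic essential uniqueness of Aldous (2001). Related locality results for random matchings are due to Krishnan and Ray (2024) on lattices, and to Lam and Sen (2025) on locally tree-like and subcubic graphs. Krishnan and Ray also shift the weights around a vertex to rule out long paths of disagreement.

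Section 2 sets up the model, Section 3 treats arbitrary markets, Section 4 treats large ones, and Section 5 concludes. Full proofs are in the appendix.

## 2 Model

A market $\mathcal M=(I,\Omega,v)$ has a set $I$ of $n$ agents and a set $\Omega$ of $m$ trades. A trade $\omega$ is an arc from its seller $s(\omega)$ to a different agent, its buyer $b(\omega)$. Cycles and parallel arcs are allowed.

For $\Psi\subseteq\Omega$, let $\Psi_i$ be the trades in $\Psi$ that involve $i$, and let $\mathbf 1_\Psi$ be the indicator vector of $\Psi$. We write $\triangle$ for symmetric difference. Put $\chi^i_\omega=1$ if $i$ buys $\omega$, $\chi^i_\omega=-1$ if she sells it, and $\chi^i_\omega=0$ otherwise. The *degree* of the market is $\max_i|\Omega_i|$.

### 2.1 Preferences

Agent $i$ has a valuation $v^i:2^{\Omega_i}\to\mathbb R\cup\{-\infty\}$ with $v^i(\emptyset)=0$. Her utility at prices $p$ is
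$$u^i(\Psi,p)=v^i(\Psi)-\sum_{\omega\in\Psi}\chi^i_\omega p_\omega .$$
Her demand $D^i(p)$ is a bundle of maximum utility, selected by an arbitrary fixed rule. An *allocation* $\Phi\subseteq\Omega$ is *efficient* if it maximizes the welfare $W(\Phi)=\sum_i v^i(\Phi_i)$.

**Definition 1.** An allocation $\Phi$ and prices $p\in\mathbb R^\Omega$ form a *competitive equilibrium with margin* $\gamma\ge0$ if
$$u^i(\Phi_i,p)\ \ge\ u^i(\Psi,p)+\gamma\,|\Psi\triangle\Phi_i|\qquad\text{for all } i\in I,\ \Psi\subseteq\Omega_i .$$

Margin $0$ is the usual notion, which we simply call an *equilibrium*. Summing over agents shows that equilibrium allocations are efficient, and that equilibrium prices support every efficient allocation.

For $w\in\mathbb R^\Omega$, the *perturbed market* $\mathcal M_w$ gives the buyer of each trade $\omega$ an additional value $w_\omega$ for it. Its welfare is $W_w(\Phi)=W(\Phi)+\sum_{\omega\in\Phi}w_\omega$.

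**Definition 2.** Agent $i$ is *fully substitutable* if, whenever she has unique optimal bundles $\Psi,\Psi'$ at prices $p\le p'$, we have $\chi^i_\omega\mathbf 1_\Psi(\omega)\le\chi^i_\omega\mathbf 1_{\Psi'}(\omega)$ for every $\omega$ with $p_\omega=p'_\omega$. A market of such agents is an *FSM*.

Every FSM has an equilibrium (Hatfield et al. 2013), and perturbations of FSMs are FSMs. We assume substitutability only where we say so.

### 2.2 Market Dynamic

Agent $i$ holds an offer $\sigma^i_\omega\in\mathbb R$ for each $\omega\in\Omega_i$. The offers that her counterparts hold on these trades form the vector $\sigma^{-i}$. A trade is *agreed* if its two offers are equal, and $A$ denotes the set of agreed trades.

**Definition 3** (Lock et al. 2025). The *best response* of agent $i$ with step $\varepsilon>0$ sets
$$\sigma^i_\omega=\begin{cases}\sigma^{-i}_\omega&\text{if }\omega\in D^i(\sigma^{-i}),\\ \sigma^{-i}_\omega-\varepsilon\chi^i_\omega&\text{otherwise.}\end{cases}$$

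An agent is *satisfied* if she has responded and no offer facing her has changed since. From arbitrary initial offers $\sigma_0$, the dynamic repeatedly lets a uniformly random unsatisfied agent respond. It *terminates* when everyone is satisfied. Each agent then demands exactly her agreed trades, and the two offers on any other trade are $\varepsilon$ apart.

Equivalently, each agent responds whenever her own Poisson clock of rate one rings. Rings of satisfied agents change nothing and are not counted as best responses. We write $\sigma_t$ and $A_t$ for the offers and agreed trades at time $t$.

A market is *$V$-bounded* if valuations are finite, adding one trade to a bundle changes its value by at most $V$ in absolute value, and the initial offers lie in $[-V,V]$. Equilibrium prices then lie in $[-V,V]$ too, because at any other price exactly one side wants the trade.

## 3 The Emergence of Equilibria

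We first show that the dynamic finds any equilibrium whose margin is at least the step. Write $\|\sigma-p\|^2=\sum_i\sum_{\omega\in\Omega_i}(\sigma^i_\omega-p_\omega)^2$.

**Theorem 4.** *Suppose a market has an equilibrium $(\Phi,p)$ with margin $\gamma\ge\varepsilon$. From any initial offers, the dynamic terminates almost surely, and it does so with $A=\Phi$. The expected number of best responses is at most*
$$n+3m+\frac{4\|\sigma_0-p\|^2}{\varepsilon\gamma}.$$
*In a $V$-bounded market, this is at most $n+3m+32mV^2/(\varepsilon\gamma)$.*

The proof tracks the squared distance of all offers from a fixed terminal state built from $(\Phi,p)$. A best response copies the counterparts' offers and adds a correction. The margin ensures that the correction reduces the distance whenever the agent's demand is wrong. The copying can increase the distance, since the agent may overwrite good offers with bad ones. But every offer is overwritten by one agent and copied by one agent, so these effects cancel in expectation.

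For fixed $V$, $\varepsilon$ and $\gamma$, the total work is linear in the size of the market. The bound also improves when the initial offers are close to $p$, in line with the fast recovery from shocks that Lock et al. observe. Its last term is tight up to a constant factor.

**Example 5.** Let $\varepsilon\le\gamma$. Agent 1 sells trades $c_0,\dots,c_k$ to agent 2, and buys trades $a_j,b_j$ from her for $0\le j<k$. Both agents assign value $-3\gamma$ to each of the *packages*
$$\{a_j,c_j\},\qquad\{b_j,c_j\},\qquad\{a_j,b_j,c_{j+1}\}.$$
Agent 2 values $\{c_0\}$ at $20\gamma$. All other nonempty bundles have value $-\infty$.

Let the vector $d$ give weight $2^j$ to each trade with index $j$. At prices proportional to $d$, the payments within a package cancel. Hence $p=21\gamma d$ supports $\emptyset$ with margin $\gamma$. Start with all offers zero, so that $\|\sigma_0-p\|^2=\Theta(4^k\gamma^2)$.

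The agents alternate. Two consecutive responses, with demands $\Psi^1$ and $\Psi^2$, change the latest offer $q(\omega)$ on each trade by $\varepsilon\sum_i\chi^i_\omega\mathbf 1_{\Psi^i}(\omega)$. They therefore raise $d\cdot q$ by at most $\varepsilon$.

At termination both agents demand $\emptyset$, and their offers differ by at most $\gamma$ per trade. So at either agent's offers $q$, the net payment on every package is at most $6\gamma$ in absolute value, and $q(c_0)\ge19\gamma$. This gives
$$q(a_j),\,q(b_j)\ge q(c_j)-6\gamma,\qquad q(c_{j+1})\ge 2q(c_j)-18\gamma .$$
By induction $q(c_j)\ge(18+2^j)\gamma$. All entries of $q$ are thus positive, and $d\cdot q\ge4^k\gamma$. The dynamic needs at least $4^k\gamma/\varepsilon$ best responses. ∎

Next we show that a market which has an equilibrium rarely lacks a margin.

**Proposition 6.** *Let $\mathcal M$ be any market, and let the $w_\omega$ be independent with densities at most $\phi$. The probability that $\mathcal M_w$ has an equilibrium, but none with margin $\gamma$, is at most $4m\phi\gamma$.*

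An allocation has margin $\gamma$ if it remains an equilibrium allocation after every $w_\omega$ is moved by $2\gamma$ against it. We move one coordinate at a time, and show that each move can fail only if that coordinate lies in one of two short intervals. Together with Theorem 4, this gives our first main result.

**Theorem 7.** *Let $\mathcal M$ be any market.*

*(i) For Lebesgue-almost every $w$ there is an $\varepsilon_0>0$ such that the following holds for all $\varepsilon\le\varepsilon_0$ and all initial offers. If $\mathcal M_w$ has an equilibrium, the dynamic almost surely terminates at the equilibrium allocation. Otherwise it never terminates.*

*(ii) Let $\mathcal M$ be $V$-bounded, and let the $w_\omega\in[-V,V]$ be independent with densities at most $\phi$. Let $\delta\in(0,1)$ and $\varepsilon=\delta/(4m\phi)$. With probability at least $1-\delta$ over $w$, either $\mathcal M_w$ has no equilibrium, or the dynamic terminates at the equilibrium allocation after $O(n+m^3\phi^2V^2/\delta^2)$ best responses in expectation.*

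The cycling example of Lock et al. fits this picture, because it has no equilibrium. Its buyer values two single trades at $8$ and $9$, its seller can supply both at cost $9$, and the maximum welfare is $2$. If the two prices sum to $S$, the buyer can obtain at least $(17-S)/2$ and the seller at least $(S-9)/2$. These add up to $4>2$.

In an FSM every perturbation has an equilibrium, so only the positive alternative occurs. The same holds for concave valuations of any common unimodular demand type (Baldwin and Klemperer 2019), a class that allows complementarities. In particular, ties are the only obstacle to the conjecture of Lock et al. once the step is small.

**Corollary 8.** *In an FSM with integer valuations and a unique efficient allocation, the dynamic with $\varepsilon\le1/(2m)$ almost surely terminates at that allocation. If the market is $V$-bounded, it takes at most $n+3m+64m^2V^2/\varepsilon$ best responses in expectation.*

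Some assumption on ties is unavoidable. For termination, this follows from the cycle of Finster et al. For polynomial time, it follows for any process, because finding an equilibrium allocation is NP-hard even when one is known to exist.

To see this, take an instance of exact cover. Create a seller for each set, a buyer for each element, and a trade for each membership. A seller has value $0$ for none or all of her trades, and $-1$ otherwise. A buyer has value $1$ for exactly one trade, and $0$ otherwise. An exact cover is an equilibrium at zero prices, and if there is one, then every efficient allocation is an exact cover.

Ties do not obstruct the discovery of *prices*. Suppose that an agent responds at every ring of her clock, using the step $\varepsilon(t)$ at time $t$.

**Theorem 9.** *Let $\varepsilon(t)=(1+t)^{-\alpha}$ with $1/2<\alpha\le1$. In every market that has an equilibrium, and from any initial offers, the buyers' and sellers' offers converge almost surely to a common vector of equilibrium prices.*

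## 4 Large Markets

Theorem 7 asks for every trade to be right, so its step shrinks as the market grows. We now fix the step and the time, and ask how much of the market is in equilibrium.

Throughout this section, $\mathcal M$ is a $V$-bounded FSM of degree at most $\Delta$. The $w_\omega$ are independent, with finite variance and a common density that is continuous, bounded and positive on $\mathbb R$. Gaussian noise of arbitrarily small variance qualifies. Let $\Phi$ be the equilibrium allocation of $\mathcal M_w$, which is almost surely unique. The letter $C$ denotes constants that depend only on $V$, $\Delta$ and the density.

A large market contains near-ties, so it has no constant margin. The next result replaces the margin. It implies that changing a fraction $\delta$ of the trades typically costs welfare of order at least $\delta^4m$.

**Proposition 10.** *For $0<\gamma\le V$,*
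$$\mathbb E\max_{\Psi\subseteq\Omega}\Big[W_w(\Psi)-W_w(\Phi)+2\gamma|\Psi\triangle\Phi|\Big]\le C\gamma^{4/3}m .$$

The proof has two steps. First, substitutability implies that nearly efficient allocations give most agents the same *net position*, that is, purchases minus sales. They could still differ along long chains of intermediaries.

The second step rules this out. If we tax one agent's purchases and subsidize her sales at a common rate, her bundle is eventually forced, and on the way the derivative of optimal welfare is minus her net position. So net positions determine how optimal welfare depends on the noise around her. Differentiating in a single $w_\omega$ then recovers the status of $\omega$.

Inserting Proposition 10 into the potential argument gives our second main result.

**Theorem 11.** *Run the dynamic in $\mathcal M_w$ with step $\varepsilon\le V$. For any $t_0\ge0$ and $T>0$, and for $t$ uniform in $[t_0,t_0+T]$,*
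$$\frac1m\,\mathbb E\Big[\,|A_t\triangle\Phi|+\sum_{i}|D^i(\sigma_t^{-i})\triangle\Phi_i|\,\Big]\le C\Big(\varepsilon^{1/3}+(\varepsilon T)^{-1/4}\Big).$$

Thus a step of order $\delta^3$ and $O(\delta^{-7})$ responses per agent bring the expected error below $\delta$, however large the market is. Most trades are then agreed exactly when they belong to the equilibrium of the whole market, and the current offers lead agents to demand these trades. Since $t_0$ is arbitrary, the guarantee persists in every later time window, even if the dynamic never terminates.

Here substitutability cannot be replaced by the existence of an equilibrium.

**Example 12.** Let the trades be the edges of a 3-regular expander, oriented arbitrarily. Each agent has value $0$ for none or all of her trades, and $-1$ for any other, *partial*, bundle. The noise is centered Gaussian with small fixed variance, and the initial offers are zero.

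Every $\mathcal M_w$ has an equilibrium. By linear programming duality (as in Bikhchandani and Mamer 1997), it suffices to consider lotteries over bundles in which both sides take each trade $\omega$ with the same probability $x_\omega$, and to show that they cannot beat the best allocation. Agent $i$ holds a partial bundle with probability at least $\max_{\Omega_i}x_\omega-\min_{\Omega_i}x_\omega$. The random allocation $\{\omega:x_\omega>U\}$, with $U$ uniform in $[0,1]$, has the same marginals and attains all these bounds.

By expansion, any allocation $\Psi$ leaves at least $h\min(|\Psi|,m-|\Psi|)$ agents with partial bundles, for a constant $h>0$. As $W_w(\Phi)\ge0$, we get $h\min(|\Phi|,m-|\Phi|)\le\sum_\omega|w_\omega|$. Negating $w$ replaces $\Phi$ by its complement. So for small variance, each of the events $|\Phi|\le m/10$ and $|\Phi|\ge9m/10$ has probability $1/2-o(1)$ as $m\to\infty$.

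Now fix $t$. The status of a trade at time $t$ is determined by the noise and clocks within distance $R$, unless $R$ clocks along a path to it ring in order. That has probability at most $2(3t)^R/R!$. Distant trades are therefore nearly independent, and $|A_t|$ has variance $o(m^2)$. Its mean is at least $2m/5$ away from one of the two ranges for $|\Phi|$. Hence $\mathbb E|A_t\triangle\Phi|\ge m/5-o(m)$ for every fixed $t$ and $\varepsilon$. ∎

## 5 Discussion and Conclusion

Myopic bilateral negotiation reaches competitive equilibrium in almost every market that has one, on any network and with any complementarities. Substitutability guarantees that there is an equilibrium to reach. It also lets a large market get close in a time that does not depend on its size.

Our results have limits. With a fixed step, the final offers support the equilibrium allocation with a spread of $\varepsilon$ on unexecuted trades, and exact prices arise only as the step vanishes. Theorem 11 is an average over trades and time. Its constant grows quickly with the degree and as the noise shrinks, and we do not claim that its exponents are optimal. A bound for each individual trade, and an analysis of far-sighted traders, remain open.

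## Appendix A: Convergence to Equilibrium

### A.1 The potential

Fix an allocation $\Phi$ of finite welfare, prices $p$, and $\gamma\ge0$. Define
$$r^i=\max_{\Psi\subseteq\Omega_i}\big[u^i(\Psi,p)-u^i(\Phi_i,p)+\gamma|\Psi\triangle\Phi_i|\big],\qquad r(\Phi,p,\gamma)=\sum_i r^i .$$
Then $r\ge0$, with equality exactly when $(\Phi,p)$ is an equilibrium with margin $\gamma$.

For offers $\sigma$, let $\Psi^i=D^i(\sigma^{-i})$ and put
$$\mu(\sigma)=\sum_i|\Psi^i\triangle\Phi_i|,\qquad \rho(\sigma)=\sum_i\big[u^i(\Psi^i,\sigma^{-i})-u^i(\Phi_i,\sigma^{-i})\big]\ge0 .$$

Define reference offers by $\tau^i_\omega=p_\omega$ for $\omega\in\Phi$, and $\tau^i_\omega=p_\omega-\varepsilon\chi^i_\omega/2$ otherwise. The potential is $P(\sigma)=\sum_i\|\sigma^i-\tau^i\|^2$. Let $B_i\sigma$ denote the offers after agent $i$ responds.

**Lemma 13.** *For all offers $\sigma$,*
$$\sum_i\big[P(B_i\sigma)-P(\sigma)\big]\le2\varepsilon r-2\varepsilon\rho(\sigma)-\varepsilon(2\gamma-\varepsilon)\mu(\sigma).$$

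*Proof.* Fix $i$, and write $q=\sigma^{-i}$ and $\Psi=\Psi^i$. For $\omega\in\Omega_i$, let $y_\omega=\chi^i_\omega(\mathbf 1_\Psi(\omega)-\mathbf 1_\Phi(\omega))$. The new offer of $i$ on $\omega$ is $q_\omega-\varepsilon\chi^i_\omega(1-\mathbf 1_\Psi(\omega))$, while $\tau^i_\omega=\tau^{-i}_\omega-\varepsilon\chi^i_\omega(1-\mathbf 1_\Phi(\omega))$. So her new offers differ from $\tau^i$ by $q-\tau^{-i}+\varepsilon y$, and
$$P(B_i\sigma)-P(\sigma)=\|\sigma^{-i}-\tau^{-i}\|^2-\|\sigma^i-\tau^i\|^2+2\varepsilon\,y\cdot(q-\tau^{-i})+\varepsilon^2|\Psi\triangle\Phi_i| .$$

We have $y\cdot\tau^{-i}=y\cdot p+\frac\varepsilon2|\Psi\setminus\Phi_i|\ge y\cdot p$. Therefore
$$y\cdot(q-\tau^{-i})\le y\cdot(q-p)=\big[u^i(\Psi,p)-u^i(\Phi_i,p)\big]-\big[u^i(\Psi,q)-u^i(\Phi_i,q)\big].$$
The first bracket is at most $r^i-\gamma|\Psi\triangle\Phi_i|$, and the second is the term of $i$ in $\rho$.

Now sum over $i$. Every offer is held by one agent and faces one agent, so the two squared norms cancel in the sum. ∎

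The left side of Lemma 13 is the drift of $P(\sigma_t)$. Each ring increases the largest absolute offer by at most $\varepsilon$, so offers have all moments on bounded time intervals and Dynkin's formula applies. For $\varepsilon\le\gamma$ it gives
$$\varepsilon\gamma\;\mathbb E\int_{t_0}^{t_0+T}\mu(\sigma_t)\,dt\ \le\ \mathbb E P(\sigma_{t_0})+2\varepsilon rT. \tag{1}$$

*Proof of Theorem 4.* Here $r=0$. Say that a ring of agent $i$ makes a *mistake* on each trade in $\Psi^i\triangle\Phi_i$. Mistakes accrue at rate $\mu(\sigma_t)$. By (1), their total number $X$ satisfies
$$\mathbb EX\le\frac{P(\sigma_0)}{\varepsilon\gamma}\le\frac{2\|\sigma_0-p\|^2+m\varepsilon^2}{\varepsilon\gamma}.$$

Fix a trade $\omega$. After the first response by one of its agents, the seller's offer exceeds the buyer's by $0$ or $\varepsilon$. From then on, an offer on $\omega$ changes exactly when $\omega$ enters or leaves $A\triangle\Phi$. It enters only through a mistake. It leaves only if the previous ring of one of its agents made a mistake on it. Hence there are at most $m+2X$ changes of individual offers in total.

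Every best response of an agent, except her first, can be charged to a change in an offer facing her since she last responded. So there are at most $n+m+2X$ best responses. This gives the stated bound and almost sure termination.

At termination the left side of Lemma 13 is zero. Thus $\mu=0$, and $A=\Phi$. Finally, $\|\sigma_0-p\|^2\le8mV^2$ in a $V$-bounded market. ∎

### A.2 Perturbed markets

For an allocation $\Phi$, let $\xi^\Phi=2\cdot\mathbf 1_\Phi-\mathbf 1_\Omega$.

**Lemma 14.** *Let $\Phi$ have finite welfare, let $(\Phi',p')$ be an equilibrium of $\mathcal M_{w-2\gamma\xi^\Phi}$, and put $p=p'+\gamma\xi^\Phi$. Then, in $\mathcal M_w$,*
$$r(\Phi,p,\gamma)=W_w(\Phi')-W_w(\Phi)+2\gamma|\Phi'\triangle\Phi| .$$
*In particular, if $\Phi'=\Phi$, then $(\Phi,p)$ is an equilibrium of $\mathcal M_w$ with margin $\gamma$.*

*Proof.* Let $u^i$ be utility in $\mathcal M_w$ at $p$, and let $\hat u^i$ be utility in $\mathcal M_{w-2\gamma\xi^\Phi}$ at $p'$. For buyer and seller alike, a trade $\omega$ contributes $\gamma\xi^\Phi_\omega$ more to $u^i$ than to $\hat u^i$. Hence
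$$u^i(\Psi)-u^i(\Phi_i)+\gamma|\Psi\triangle\Phi_i|=\hat u^i(\Psi)-\hat u^i(\Phi_i).$$
The right side is maximized at $\Psi=\Phi'_i$. Sum the left side at these bundles. Payments cancel, and each trade of $\Phi'\triangle\Phi$ is counted twice. ∎

*Proof of Proposition 6.* Number the trades $1,\dots,m$. Let $R_\Phi$ be the set of $w$ for which $\Phi$ is an equilibrium allocation of $\mathcal M_w$. Moving $w_k$ in the direction $\xi^\Phi_k$ preserves membership in $R_\Phi$, with the same prices. Let $w^{\Phi,k}$ be obtained from $w$ by subtracting $2\gamma\xi^\Phi_j$ from each coordinate $j\le k$.

Suppose that $w\in R_\Phi$, but no equilibrium has margin $\gamma$. By Lemma 14, $w^{\Phi,m}\notin R_\Phi$. So for some $k$,
$$\Phi\text{ is efficient in }\mathcal M_w,\qquad w^{\Phi,k-1}\in R_\Phi,\qquad w^{\Phi,k}\notin R_\Phi. \tag{2}$$

Fix $k$ and condition on all coordinates other than $w_k$. Almost surely, among allocations of finite welfare, there is at most one best allocation containing trade $k$ and one best allocation avoiding it. Neither depends on $w_k$, and they are the only candidates for $\Phi$ in (2).

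For each candidate, the values of $w_k$ with $w^{\Phi,k-1}\in R_\Phi$ form a half-line, the whole line, or the empty set. So (2) confines $w_k$ to an interval of length $2\gamma$. Thus (2) has probability at most $4\phi\gamma$, and we sum over $k$. ∎

*Proof of Theorem 7.* Part (ii) follows from Proposition 6 and Theorem 4 with $\gamma=\varepsilon$, as $\mathcal M_w$ is $2V$-bounded and $\phi V\ge1/2$.

For (i), apply Proposition 6 to Gaussian $w$ and let $\gamma\to0$. For almost every $w$, if $\mathcal M_w$ has an equilibrium, then it has one with positive margin, and Theorem 4 applies.

Suppose instead that $\mathcal M_w$ has no equilibrium. For each $\Phi$ of finite welfare, the function $p\mapsto r(\Phi,p,0)$ is positive and is a maximum of finitely many affine functions. It therefore attains a positive minimum. Let $r_0$ be the least of these minima. In a terminal state, let $p$ be the buyers' offers. Each agent $i$ demands $A_i$ at prices within $\varepsilon$ of $p$ in each coordinate, so $r(A,p,0)\le2m\varepsilon$. This is impossible if $\varepsilon<r_0/(2m)$. ∎

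*Proof of Corollary 8.* Let $\Phi$ be the efficient allocation and $\gamma=1/(2m)$. For $\Psi\ne\Phi$ we have $W(\Phi)-W(\Psi)\ge1\ge2\gamma|\Psi\triangle\Phi|$. So $\Phi$ is efficient in the FSM $\mathcal M_{-2\gamma\xi^\Phi}$, and hence is an equilibrium allocation there. Apply Lemma 14 and Theorem 4. ∎

### A.3 Vanishing steps

*Proof of Theorem 9.* We follow the supermartingale method of Robbins and Siegmund (1971). Fix an efficient allocation $\Phi$ and equilibrium prices $p$. Take $\gamma=0$, so that $r=0$. The reference offers now depend on $t$, and we write $P_t$ for the potential at time $t$.

Let $S$ bound $\varepsilon(0)$ and the initial difference between the two offers on every trade. Then $S$ bounds these differences at all times. Between rings,
$$\frac{dP_t}{dt}=|\varepsilon'(t)|\sum_{\omega\notin\Phi}\big(\sigma^{s(\omega)}_\omega-\sigma^{b(\omega)}_\omega-\varepsilon(t)\big)\le mS|\varepsilon'(t)| .$$
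By Lemma 13 and $\mu\le2m$, the rings contribute a drift of at most $2m\varepsilon^2-2\varepsilon\rho$. Hence
$$P_t+2\int_0^t\varepsilon\rho+\int_t^\infty\big(2m\varepsilon^2+mS|\varepsilon'|\big)$$
is a nonnegative supermartingale. It follows that, almost surely, $\int_0^\infty\varepsilon\rho<\infty$ and $\|\sigma_t-p\|$ converges. Almost surely the latter holds for all $p$ in a countable dense set of equilibrium prices, and hence for all equilibrium prices.

Since $\int_0^\infty\varepsilon=\infty$, there are times $t_k\to\infty$ with $\rho(\sigma_{t_k})\to0$. The offers are bounded, and the difference between the two offers on each trade tends to zero. Along a subsequence, therefore, $\|\sigma_{t_k}-p^*\|\to0$ for some $p^*\in\mathbb R^\Omega$. As $\rho$ is continuous, $(\Phi,p^*)$ is an equilibrium. So $\|\sigma_t-p^*\|$ converges, and its limit must be zero. ∎

## Appendix B: Large Markets

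We use the assumptions of Section 4, discard isolated agents, and let $\phi$ bound the density. For $x\in[0,1]^\Omega$, the net position of agent $i$ is $N_i(x)=\sum_\omega\chi^i_\omega x_\omega$. We write $N_i(\Psi)$ for $N_i(\mathbf 1_\Psi)$. Put
$$\ell(\Psi)=W_w(\Phi)-W_w(\Psi),\qquad\kappa_i=\min\{\ell(\Psi):\Psi_i\ne\Phi_i\}.$$

### B.1 Net positions

Let $e_a$ denote unit vectors. A function $G:\mathbb Z^E\to\mathbb R\cup\{-\infty\}$ is *M-concave* if, whenever $G(z)$ and $G(z')$ are finite and $z_a>z'_a$, there is a coordinate $c$ with $z_c<z'_c$ and
$$G(z)+G(z')\le G(z-e_a+e_c)+G(z'+e_a-e_c). \tag{3}$$

We use two published facts.

- Agent $i$ is fully substitutable if and only if the function on $\mathbb Z^{I\cup\Omega}$ that maps $\sum_{\omega\in\Psi}\chi^i_\omega(e_i-e_\omega)$ to $v^i(\Psi)$ for each $\Psi\subseteq\Omega_i$, and all other points to $-\infty$, is M-concave. This is the M$^\natural$-concavity characterization of Hatfield et al. (2019).
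- For functions that are finite at only finitely many points, M-concavity is preserved by the convolution $z\mapsto\max_y[G_1(y)+G_2(z-y)]$ and by fixing coordinates to zero (Murota 2003, Theorem 6.13).

**Lemma 15.** *For every allocation $\Psi$, we have $\sum_i\kappa_i|N_i(\Psi)-N_i(\Phi)|\le2\ell(\Psi)$.*

*Proof.* Convolve the functions of all agents of $\mathcal M_w$, and fix the coordinates in $\Omega$ to zero. This forces the two sides of each trade to agree. Hence $G(z)=\max\{W_w(\Psi):N(\Psi)=z\}$ is M-concave on $\mathbb Z^I$.

Let $z^*=N(\Phi)$, and let $z\ne z^*$ have finite value. Both vectors sum to zero, so $z_i>z_i^*$ for some $i$. By (3), there is a $j$ with $z_j<z^*_j$ and
$$G(z^*)-G(z)\ge\big[G(z^*)-G(z-e_i+e_j)\big]+\big[G(z^*)-G(z^*+e_i-e_j)\big].$$
An allocation with net positions $z^*+e_i-e_j$ changes the bundles of both $i$ and $j$. So the last bracket is at least $(\kappa_i+\kappa_j)/2$. Induction on $\|z-z^*\|_1$ gives $G(z^*)-G(z)\ge\frac12\sum_i\kappa_i|z_i-z_i^*|$. Now take $z=N(\Psi)$ and use $W_w(\Psi)\le G(z)$. ∎

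### B.2 From net positions to trades

**Lemma 16.** *Let $d\le\Delta$, $\chi\in\{-1,1\}^d$ and $K=4V$. Let $f,\tilde f:\mathbb R^d\to\mathbb R$ be convex and piecewise linear, with gradients $x\in\{0,1\}^d$ and $\tilde x\in[0,1]^d$ almost everywhere. Suppose that, for each $k$, we have $x_k=\tilde x_k=1$ when $w_k>K$ and $x_k=\tilde x_k=0$ when $w_k<-K$. If the coordinates of $w$ are independent with the given density, then for each $k$,*
$$\mathbb E|x_k-\tilde x_k|\le C\big(\mathbb E|\chi\cdot(x-\tilde x)|\big)^{1/2}.$$

*Proof.* The function $g=f-\tilde f$ is constant on the orthant $O=\{w:\chi_kw_k\le-K\text{ for all }k\}$. After subtracting a constant, it vanishes there. Let $Q=[-2K,2K]^d$. For $w\in Q$, the point $w-3K\chi$ lies in $O$. Integrate the derivative of $g$ along the segment between these points, and then over $w$. This gives
$$\int_Q|g|\ \le\ 3K\int_{[-5K,5K]^d}|\chi\cdot(x-\tilde x)|\ \le\ C\,\mathbb E|\chi\cdot(x-\tilde x)|, \tag{4}$$
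because the density is bounded away from zero on $[-5K,5K]$.

Now fix all coordinates except $w_k$, and view $g$ as a function of $w_k$. By convexity, $x_k$ jumps from $0$ to $1$ at some $\theta\in[-K,K]$. So $g$ is 1-Lipschitz, nonincreasing to the left of $\theta$, and nondecreasing to its right. Its total variation is
$$a=\int|x_k-\tilde x_k|\,dw_k=g(-K)+g(K)-2g(\theta)\le2K .$$
At one of these three points, $|g|\ge a/4$. The Lipschitz property then gives $\int_{-2K}^{2K}|g|\,dw_k\ge a^2/16$.

The quantity $a$ is a function of the other coordinates. It does not change when one of them moves within $(K,\infty)$ or within $(-\infty,-K)$. Replace each coordinate in these ranges by an independent uniform point of $[K,2K]$ or $[-2K,-K]$, respectively. The resulting coordinates are independent, lie in $[-2K,2K]$, and have densities at most $\max(\phi,1/K)$. Hence $\mathbb Ea^2\le C\int_Q|g|$.

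Finally, $\mathbb E|x_k-\tilde x_k|\le\phi\,\mathbb Ea\le\phi(\mathbb Ea^2)^{1/2}$. Combine this with (4). ∎

*Proof of Proposition 10.* Consider the convex piecewise linear functions
$$f(w)=\max_\Psi W_w(\Psi),\qquad\tilde f(w)=\tfrac12\max_{\Psi,\Psi'}\big[W_w(\Psi)+W_w(\Psi')+2\gamma|\Psi\triangle\Psi'|\big].$$
Let $(\Psi,\Psi')$ be a maximizing pair. Almost everywhere, the gradients are $x=\mathbf 1_\Phi$ and $\tilde x=(\mathbf 1_\Psi+\mathbf 1_{\Psi'})/2$. Put
$$Y=\|x-\tilde x\|_1=\tfrac12\big(|\Psi\triangle\Phi|+|\Psi'\triangle\Phi|\big),\qquad\nu_i=|N_i(x)-N_i(\tilde x)|\le\Delta .$$

For any allocation $\Xi$, comparing $(\Psi,\Psi')$ with the pair $(\Xi,\Phi)$ gives
$$2\gamma|\Xi\triangle\Phi|-\ell(\Xi)\le4\gamma Y-\ell(\Psi)-\ell(\Psi'). \tag{5}$$
Since $\ell\ge0$, it suffices to prove $\mathbb EY\le C\gamma^{1/3}m$. We may assume $\mathbb EY>0$.

Taking $\Xi=\Phi$ in (5) and using Lemma 15, we get
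$$\sum_i\kappa_i\nu_i\le\ell(\Psi)+\ell(\Psi')\le4\gamma Y .$$
Let $\eta>0$. If $\kappa_i<\eta$, then for some $\omega\in\Omega_i$ the best allocations with and without $\omega$ differ in welfare by less than $\eta$. That difference is $w_\omega$ plus a function of the other coordinates. So $\Pr[\kappa_i<\eta]\le2\phi\eta|\Omega_i|$. Splitting the agents according to whether $\kappa_i\ge\eta$, and choosing $\eta=(\gamma\,\mathbb EY/m)^{1/2}$, we obtain
$$\sum_i\mathbb E\nu_i\le\frac{4\gamma\,\mathbb EY}{\eta}+4\phi\Delta\eta m\le C(\gamma m\,\mathbb EY)^{1/2}. \tag{6}$$

If $w_\omega>4V$, adding $\omega$ to an allocation raises its welfare by more than $2V\ge2\gamma$. So $\omega$ then lies in $\Phi$, $\Psi$ and $\Psi'$. Likewise, it lies in none of them if $w_\omega<-4V$.

We may therefore condition on the noise outside $\Omega_i$ and apply Lemma 16 with $\chi=\chi^i$. Taking $i=b(\omega)$ and using Jensen's inequality gives $\mathbb E|x_\omega-\tilde x_\omega|\le C(\mathbb E\nu_{b(\omega)})^{1/2}$. Sum over $\omega$, and apply the Cauchy–Schwarz inequality and (6):
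$$\mathbb EY\le C\Big(m\Delta\sum_i\mathbb E\nu_i\Big)^{1/2}\le Cm^{1/2}(\gamma m\,\mathbb EY)^{1/4}.$$
This rearranges to $\mathbb EY\le C\gamma^{1/3}m$. ∎

### B.3 The dynamic

*Proof of Theorem 11.* The left side of the claimed bound is at most $3$, so we may assume $\varepsilon T\ge1$. Put $\gamma=\max\{\varepsilon,V(\varepsilon T)^{-3/4}\}$, which lies in $[\varepsilon,V]$.

Given $w$, the FSM $\mathcal M_{w-2\gamma\xi^\Phi}$ has an equilibrium $(\Phi',p')$, and $|p'_\omega|\le V+|w_\omega|+2\gamma$. Define the potential from $\Phi$ and $p=p'+\gamma\xi^\Phi$. By Lemma 14 and Proposition 10, $\mathbb E\,r(\Phi,p,\gamma)\le C\gamma^{4/3}m$.

The offers stay bounded. The larger offer on $\omega$ can rise only when the seller rejects, and she rejects only offers of at most $V$. The smaller offer can fall only when the buyer rejects, and she rejects only offers of at least $-V-|w_\omega|$. So both offers always have absolute value at most $V+|w_\omega|+\varepsilon$. As the noise has finite variance, $\mathbb EP(\sigma_{t_0})\le Cm$.

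Apply (1) conditionally on $w$, and then average over $w$:
$$\frac1T\,\mathbb E\int_{t_0}^{t_0+T}\mu(\sigma_t)\,dt\le Cm\Big(\frac1{\varepsilon\gamma T}+\gamma^{1/3}\Big)\le Cm\Big(\varepsilon^{1/3}+(\varepsilon T)^{-1/4}\Big).$$
This bounds the demand term.

It remains to bound $Z_t=|A_t\triangle\Phi|$. A ring of agent $i$ replaces her agreed trades by her demand. Each trade has two agents, so $Z_t$ has drift $\mu(\sigma_t)-2Z_t$. As $0\le Z_t\le m$,
$$2\,\mathbb E\int_{t_0}^{t_0+T}Z_t\,dt\le m+\mathbb E\int_{t_0}^{t_0+T}\mu(\sigma_t)\,dt .$$
Divide by $T$ and use $1/T\le V(\varepsilon T)^{-1/4}$ to complete the proof. ∎
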